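\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\X}{\boldsymbol{\xi}}
\newcommand{\Th}{\boldsymbol{\Theta}}
\newcommand{\ph}{\boldsymbol{\varphi}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title[Rough channel and pipe flows]{Sharp vanishing viscosity rates and vorticity bounds for rough channel and pipe flows}
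\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing viscosity limit for plane-parallel channel flows and parallel pipe flows, with no-slip boundary conditions and ill-prepared data. For data in $H^s$, $s>0$, we determine the optimal rate of convergence in the energy norm. It is $\ep^{\min\{s^2/3,\,1/4\}}$ in a channel or an annular pipe, and $\ep^{\min\{s^2/4,\,1/4\}}$ in a pipe that contains its axis. For $H^1$ data we prove that the vorticity stays bounded in $L^1$ and converges to the Euler vorticity plus a vortex sheet on the wall. The bound fails in $H^s$ for $s<1$ and in $W^{1,p}$ for $p<2$. For smooth data, the corrected velocity converges in $H^1$ at the optimal rate $\ep^{3/4}$. These results sharpen theorems of Gie, Kelliher, Lopes Filho, Mazzucato and Nussenzveig Lopes, which require many derivatives and give the rate $\ep^{1/4}$ in $H^1$.
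\end{abstract}

\maketitle

\section{Introduction}

We study how a slightly viscous fluid that adheres to the walls of a channel or a pipe approaches an ideal fluid, and how this depends on the smoothness of the data. In a domain $\Omega$ with boundary $\Gamma$, the velocity at viscosity $\ep>0$ solves the Navier-Stokes equations (NSE),
\begin{equation}\label{NSE}
\left\{\begin{aligned}
&\pa_t\uu^\ep+(\uu^\ep\cdot\nabla)\uu^\ep+\nabla p^\ep=\ep\Delta\uu^\ep+\f,\qquad \dv\uu^\ep=0\quad\text{in }\Omega\times(0,T),\\
&\uu^\ep|_\Gamma=0,\qquad \uu^\ep|_{t=0}=\uu_0 .
\end{aligned}\right.
\end{equation}
The ideal flow with the same data solves the Euler equations (EE),
\begin{equation}\label{EE}
\left\{\begin{aligned}
&\pa_t\uu^0+(\uu^0\cdot\nabla)\uu^0+\nabla p^0=\f,\qquad \dv\uu^0=0\quad\text{in }\Omega\times(0,T),\\
&\uu^0\cdot\n|_\Gamma=0,\qquad \uu^0|_{t=0}=\uu_0 ,
\end{aligned}\right.
\end{equation}
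where $\n$ is the outer unit normal. Our data are \emph{ill-prepared}: $\uu_0$ and $\f$ are tangent to $\Gamma$ but need not vanish there.

It is not known in general whether $\uu^\ep\to\uu^0$ in $L^\infty(0,T;L^2(\Omega))$. For smooth $\uu^0$, convergence is equivalent to the vanishing of the dissipation in a layer of width $\ep$ \cite{Kato}. It is also equivalent to the formation of a vortex sheet on $\Gamma$, in the dual of $H^1$ \cite{K08}. The survey \cite{MM} describes the cases in which the limit has been established. Most of them involve analyticity or symmetry.

The simplest symmetric flows are the planar, circularly symmetric ones. For them NSE is a heat equation, and rough data and the concentration of vorticity are treated in \cite{LMNT}. Plane-parallel channel flows and parallel pipe flows retain a nonlinearity. Mazzucato and Taylor analyzed their boundary layers by semigroup and layer potential methods \cite{MT08,MT11}. Prandtl expansions, including higher-order ones, were justified for smooth compatible data in \cite{MNW,HMNW}. The recent work \cite{GMM} allows anisotropic viscosity, for compatible data in $H^m$ with $m>5$ in the channel and $m>4$ in the pipe. Without boundaries, Bardos, Titi and Wiedemann \cite{BTW} showed that vanishing viscosity selects the shear flow solution for $L^2$ data, with no rate.

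The closest work to ours is that of Gie, Kelliher, Lopes Filho, Mazzucato and Nussenzveig Lopes \cite[Theorems 4.1 and 5.1]{GKLMN}. They consider a channel or an annular pipe, and ill-prepared data in $H^k$ with $k$ sufficiently large. They prove:
\begin{itemize}
\item[(a)] $\|\uu^\ep-\uu^0\|_{L^\infty(0,T;L^2)}\le C\ep^{1/4}$;
\item[(b)] $\curl\uu^\ep$ is bounded in $L^\infty(0,T;L^1)$ and converges, as a measure, to $\curl\uu^0$ plus a vortex sheet on $\Gamma$;
\item[(c)] $\|\uu^\ep-\uu^0-\Th\|_{L^\infty(0,T;H^1)}\le C\ep^{1/4}$ for a boundary layer corrector $\Th$.
\end{itemize}
We give a sharp form of each statement, and we include the pipe with its axis. Section~\ref{S:flows} sets up the three geometries together. We make no claim about flows without symmetry.

In Section~\ref{S:rate} we find the optimal exponent in (a) for data in $H^s$, for every $s>0$. The exponent is quadratic in $s$ until it reaches $1/4$. Thus (a) holds for all $H^s$ data exactly when $s\ge\sqrt3/2$ in a channel or annular pipe, and exactly when $s\ge1$ in the full pipe. The quadratic law is related to the instantaneous loss from $C^\alpha$ to $C^{\alpha^2}$ found by Bardos and Titi \cite{BT} for inviscid shear flows. Our lower bounds use localized versions of the oscillating shear flows of DiPerna and Majda \cite{DM}.

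In Section~\ref{S:vort} we prove (b) for data in $H^1$, which is optimal among the spaces $H^s$ and among the spaces $W^{1,p}$. We start from the $L^1$ estimate based on the Lighthill principle in \cite[Section 3]{GKLMN}. That estimate needs a full tangential derivative of the velocity along the wall, whereas an $H^1$ function has only half a derivative there. The main step is to lower the requirement to one third of a derivative, up to a logarithm. We also show that integrability of the Euler vorticity does not by itself imply (b).

In Section~\ref{S:smooth} we return to smooth data and replace $\ep^{1/4}$ in (c) by the optimal rate $\ep^{3/4}$. In the pipes our corrector retains the curvature terms. Two appendices contain the facts that we need on the heat equation and on Sobolev spaces.

\begin{notation}
The time $T<\infty$ is fixed, $0<\ep\le1$, and $h=\sqrt\ep$. Positive constants $C,c$ may depend on the domain, on $T$, on $s$ and on the stated bound for the data. They never depend on $\ep$.
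\end{notation}

\begin{notation}
Spatial norms are taken on the cross-section $D$ defined below, and $\|\cdot\|$ is the norm of $L^2(D)$. We write $L^pX$ for $L^p(0,T;X)$.
\end{notation}

\section{Symmetric flows: a common setting}\label{S:flows}

Let $\T=\mathbb R/2\pi\mathbb Z$ and $\Omega=D\times\T$, and let $\e$ be the unit vector along the last factor. The choice of periods is only a normalization. The cross-section has coordinates $\theta\in\T$ and $r\in(r_0,r_1)$, and carries a vector field $\X$ with $\X\cdot\nabla=\pa_\theta$.
\begin{itemize}
\item \textbf{Channel:} $D=\T\times(r_0,r_1)$ is flat, and $\X=\e_\theta$.
\item \textbf{Annular pipe:} $(r,\theta)$ are polar coordinates, $r_0>0$, and $\X=r\e_\theta$.
\item \textbf{Full pipe:} $D$ is the disk of radius $r_1$, $r_0=0$, and $\X=r\e_\theta$. The only wall is $r=r_1$.
\end{itemize}
Put $d=(r-r_0)(r_1-r)$ in the first two cases and $d=r_1^2-r^2$ in the third. Then $d$ is smooth on $\overline D$ and comparable to the distance to $\pa D$.

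A vector field is \emph{symmetric} if it has the form $a(r)\X+w(\theta,r)\e$. These are the plane-parallel channel flows and parallel pipe flows. Throughout,
\[
\uu_0=a_0(r)\X+w_0(\theta,r)\e,\qquad \f=F(r,t)\X+G(\theta,r,t)\e .
\]
We have $\Delta(a\X)=(\LL a)\X$, where $\LL=\pa_r^2$ in the channel and $\LL=\pa_r^2+3r^{-1}\pa_r$ in the pipes. The latter is the radial Laplacian of $\mathbb R^4$, so the maximum principle applies to it. The operator $\pa_\theta$ commutes with $\Delta$, and $\nabla\X$ is antisymmetric. Taking the symmetric part of $\nabla(a\X)$ gives
\begin{equation}\label{strain}
|\X|\,|\pa_ra|\le\sqrt2\,|\nabla(a\X)|.
\end{equation}

For $\uu^\ep=a^\ep\X+w^\ep\e$, the pressure balances the centrifugal force and NSE becomes
\begin{equation}\label{red}
\pa_ta^\ep-\ep\LL a^\ep=F,\qquad \pa_tw^\ep+a^\ep\pa_\theta w^\ep-\ep\Delta w^\ep=G,\qquad a^\ep=w^\ep=0\ \text{ on }\pa D .
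\end{equation}
For $\uu_0\in L^2$ and $\f\in L^1L^2$, the usual two-dimensional theory gives a unique solution in $C([0,T];L^2)\cap L^2H^1_0$. For fixed $\ep$ it depends continuously on the data. This is the solution we consider; see \cite{BLNNT} for uniqueness among three-dimensional weak solutions.

We will use the following energy estimate. If $y$ vanishes on $\pa D$ and $(\pa_t+a\pa_\theta-\ep\Delta)y=q+\ep\Delta v$, with $a=a^\ep$ or $a=0$, then
\begin{equation}\label{energy}
\|y\|_{L^\infty L^2}+h\|\nabla y\|_{L^2L^2}\le C\big(\|y(0)\|+\|q\|_{L^1L^2}+h\|\nabla v\|_{L^2L^2}\big),
\end{equation}
with an absolute constant $C$.

By $\uu^0=a^0\X+w^0\e$ we always mean the symmetric solution of EE. Write $v^A(\theta,r)=v(\theta-A(r),r)$. Then
\begin{equation}\label{euler}
a^0(t)=a_0+\int_0^tF\,d\tau,\quad A(t)=\int_0^ta^0\,d\tau,\quad w^0(t)=w_0^{A(t)}+\int_0^tG(\tau)^{A(t)-A(\tau)}\,d\tau .
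\end{equation}

We expand scalar functions as $v=\sum_k\hat v_k(r)e^{ik\theta}$. For scalar or tensor valued $v$ we set
\[
[v](r)=\Big(\frac1{2\pi}\int_\T|v|^2\,d\theta\Big)^{1/2},
\]
so that $\|[v]\|=\|v\|$ and $\|v\|_{L^1}\le\|[v]\|_{L^1}$. For scalar $v$ we also set $|v|_*=\sup_r|\X|^{-1}[\pa_\theta v]$. For functions $A$ and $\alpha$ of $r$ alone,
\begin{equation}\label{shear}
|\widehat{(v^A)}_k|=|\hat v_k|,\qquad [\nabla v^A]\le[\nabla v]+|\pa_rA|\,[\pa_\theta v],\qquad \|\alpha\,\pa_\theta v\|\le\|\alpha\X\|\,|v|_* .
\end{equation}

\section{The rate of convergence in the energy norm}\label{S:rate}

\subsection{Convergence result}
Let $\mu=3/2$ for the channel and the annular pipe, and $\mu=2$ for the full pipe. Define
\[
\gamma(s)=\min\Big\{\frac{s^2}{2\mu},\frac14\Big\},\qquad s_*=\sqrt{\mu/2}.
\]

\begin{theorem}\label{T:rate}
Let $s>0$.
\begin{enumerate}
\item[(i)] If the data are symmetric and $\|\uu_0\|_{H^s}+\|\f\|_{L^1H^s}\le K$, then
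\[
\|\uu^\ep-\uu^0\|_{L^\infty L^2}\le C\ep^{\gamma(s)},\qquad C=C(D,T,s,K).
\]
\item[(ii)] Let $\f=0$. For each small $\ep$ there is a symmetric $\uu_0$ with $\|\uu_0\|_{H^s}\le1$ and $\|\uu^\ep-\uu^0\|_{L^\infty L^2}\ge c\,\ep^{\gamma(s)}$. Moreover, for each $\gamma'>\gamma(s)$ there is a symmetric $\uu_0\in H^s$, independent of $\ep$, such that
\[
\limsup_{\ep\to0}\ep^{-\gamma'}\|\uu^\ep-\uu^0\|_{L^\infty L^2}=\infty .
\]
\end{enumerate}
\end{theorem}

For $s<s_*$ the largest error is produced away from the walls. Viscosity erases a shear that oscillates at scale $h$ in a ring of width $\lambda$, while the ideal flow is deformed by it. Such a ring has area of order $\lambda$ in general, but of order $\lambda^2$ around the axis. This accounts for the two values of $\mu$.

\subsection{Estimates of the approximate solution}\label{S:approx}
To prove (i) we may assume $s\le s_*\le1$. Set $N=h^{-s/\mu}$, so that
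\begin{equation}\label{N}
\ep^{\gamma(s)}=N^{-s}=h^sN^{\mu-s},\qquad hN\le1,\qquad \max\{h^s,h^{1/2}\}\le N^{-s}.
\end{equation}
With the operators of Lemma~\ref{L:moll}, we smooth the two components of the data at different scales:
\[
\bar a_0\X=J_{1/h}(a_0\X),\qquad \bar F\X=J_{1/h}(F\X),\qquad \bar w_0=J_Nw_0,\qquad \bar G=J_NG .
\]
Let $\bar a\X+\bar w\e$ be the solution \eqref{euler} of EE with these data. All estimates in this subsection are uniform in $t\in[0,T]$. Lemma~\ref{L:moll} gives
\begin{equation}\label{abar}
\|(\bar a-a^0)\X\|+h\|\bar a\X\|_{H^1}\le Ch^s,\qquad |\bar w|_*\le CN^{\mu-s}.
\end{equation}
We have $(\pa_t+a^0\pa_\theta)(w^0-\bar w)=G-\bar G-(a^0-\bar a)\pa_\theta\bar w$. We estimate $w^0-\bar w$ from this equation, and $\nabla\bar w$ from \eqref{euler}. By \eqref{strain} and \eqref{shear},
\begin{equation}\label{wbar}
\|\bar w-w^0\|+h\|\nabla\bar w\|\le C\big(N^{-s}+hN^{1-s}+h^sN^{\mu-s}\big)\le CN^{-s}.
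\end{equation}

Next let $\beta$ solve $\pa_t\beta=\ep\LL\beta$, with $\beta=-\bar a$ on $\pa D$ and $\beta(0)=0$. By Lemma~\ref{L:layer},
\begin{equation}\label{beta}
|\beta|\le CMe^{-d/h},\qquad M=\sum_{\text{walls }r_i}\Big(|\bar a_0(r_i)|+\int_0^T|\bar F(r_i,t)|\,dt\Big).
\end{equation}
If $s\ge3/4$, then $M\le C$ by the trace theorem. If $s<3/4$, the inequality $\|v\|_{L^2(\pa D)}^2\le C\|v\|\|v\|_{H^1}$ gives $M\le Ch^{(s-1)/2}$, and in this case $s/\mu\le1/2$. In both cases $\|\beta\X\|\le CMh^{1/2}\le CN^{-s}$.

The remainder $\rho=a^\ep-\bar a-\beta$ vanishes on $\pa D$, starts from $a_0-\bar a_0$, and satisfies
\[
(\pa_t-\ep\Delta)(\rho\X)=(F-\bar F)\X+\ep\Delta(\bar a\X).
\]
Therefore \eqref{energy} and \eqref{abar} yield
\begin{equation}\label{rho}
\|\rho\X\|\le Ch^s,\qquad \|(a^\ep-a^0)\X\|\le CN^{-s}.
\end{equation}

We now cut $\bar w$ off near the walls. The drift $\beta$ affects the $k$-th mode wherever $|k\beta|$ is not small, so the width of the cut-off depends on $k$. Set
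\[
\delta_k=h\log(e+M|k|),\qquad \chi_k=\min\{1,(d-\delta_k)_+/h\},\qquad \Pi v=\sum_k\chi_k\hat v_ke^{ik\theta}.
\]
Each of the functions $1-\chi_k$, $h|\nabla\chi_k|$ and $|k\beta|\chi_k$ is at most $Ce^{-(d-\delta_k)_+/h}$. For the third one this follows from \eqref{beta}. Define the norm
\[
E(v)=\Big(\sum_k\big\|e^{-(d-\delta_k)_+/h}\,\hat v_k\big\|^2\Big)^{1/2}.
\]
For $v\in H^1$ we then have $\Pi v\in H^1_0$ and
\begin{equation}\label{Pi}
\|v-\Pi v\|+\|\beta\pa_\theta\Pi v\|\le CE(v),\quad h\|\nabla\Pi v\|\le h\|\nabla v\|+CE(v),\quad |\Pi v|_*\le|v|_* .
\end{equation}
Since $E(v^A)=E(v)$, formula \eqref{euler} and Lemma~\ref{L:modes}(ii) give
\begin{equation}\label{E}
E(\bar w)+\int_0^TE(\bar G)\,dt\le Ch^{1/2}\log^{1/2}(e+M)\,N^{(3/4-s)_+}\le CN^{-s}.
\end{equation}
For $s\ge3/4$ the last inequality follows from $M\le C$ and \eqref{N}. For $s<3/4$ it follows from $M\le Ch^{-1/2}$ and $N^{3/4}\le h^{-3/8}$.

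\subsection{Proof of Theorem \ref{T:rate}}
\emph{The upper bound.} The operator $\Pi$ commutes with $\pa_t+\bar a\pa_\theta$. Hence $y=w^\ep-\Pi\bar w$, which vanishes on $\pa D$, satisfies
\[
(\pa_t+a^\ep\pa_\theta-\ep\Delta)y=(G-\Pi\bar G)-\beta\pa_\theta\Pi\bar w-\rho\,\pa_\theta\Pi\bar w+\ep\Delta\Pi\bar w .
\]
By \eqref{shear}, \eqref{abar} and \eqref{rho}, we have $\|\rho\,\pa_\theta\Pi\bar w\|\le Ch^sN^{\mu-s}=CN^{-s}$. By Lemma~\ref{L:moll}, \eqref{wbar}, \eqref{Pi} and \eqref{E},
\[
\|y(0)\|+\|G-\Pi\bar G\|_{L^1L^2}+\|\beta\pa_\theta\Pi\bar w\|+h\|\nabla\Pi\bar w\|+\|\Pi\bar w-w^0\|\le CN^{-s}.
\]
So \eqref{energy} gives $\|w^\ep-w^0\|_{L^\infty L^2}\le CN^{-s}$. Together with \eqref{rho}, this proves (i).

\emph{The lower bound for $s\ge s_*$.} Take $a_0=0$ and let $w_0$ be a small positive constant. By \eqref{grad}, $w^\ep(T)\le w_0/2$ on $\{d\le ch\}$. Hence $\|w^\ep(T)-w_0\|\ge ch^{1/2}$, which proves both claims in (ii).

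\emph{The lower bound for $s<s_*$.} Fix a nonzero $\psi\in C_c^\infty((1,2))$ with $0\le\psi\le1$. Let $\lambda=2^{-j}$ with $j$ large. In the full pipe put $r_*=0$ and $k=1$. Otherwise put $r_*=(r_0+r_1)/2$ and $k=1/\lambda$. The ring $I_\lambda=\{\lambda<r-r_*<2\lambda\}$ has area comparable to $\lambda^{2\mu-2}$, and $|\X|/k$ is comparable to $\lambda$ on it. For $0<\ell\le\lambda$ define
\[
\psi_\lambda=\psi\Big(\frac{r-r_*}\lambda\Big),\qquad a_{\lambda,\ell}=k^{-1}\psi_\lambda\cos(r/\ell),\qquad g_\lambda=\psi_\lambda\cos k\theta .
\]
Interpolation between $L^2$ and $H^1$ gives
\begin{equation}\label{blocks}
\|a_{\lambda,\ell}\X\|_{H^s}\le C\lambda^\mu\ell^{-s},\qquad \|g_\lambda\|_{H^s}\le C\lambda^{-s}\|g_\lambda\|.
\end{equation}

Suppose that $w_0=g_\lambda$ and that $a_0=a_{\lambda,\ell}$ on $I_\lambda$; elsewhere $a_0$ is arbitrary. Then $w^0=\psi_\lambda\cos\big(k\theta-t\psi_\lambda\cos(r/\ell)\big)$. Writing $\mathcal Dv=v(\theta,r+\pi\ell)-v(\theta,r)$, we find
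\[
\mathcal Dw^0=-2\psi_\lambda\sin(k\theta)\sin\big(t\psi_\lambda\cos(r/\ell)\big)+O(\ell/\lambda)\quad\text{on }I_\lambda .
\]
If $\ell/\lambda$ is small enough, integration over $t\le\min\{T,1\}$ shows that
\[
\|\mathcal Dw^0\|_{L^2(I_\lambda\times(0,T))}\ge c\|g_\lambda\|.
\]
On the other hand, $\|\mathcal Dv\|_{L^2(I_\lambda)}\le C\min\{\|v\|,\ell\|\nabla v\|\}$ for every $v$, and $h\|\nabla w^\ep\|_{L^2L^2}\le C\|g_\lambda\|$ by \eqref{energy}. Thus
\[
c\|g_\lambda\|\le C\|w^\ep-w^0\|_{L^\infty L^2}+C(\ell/h)\|g_\lambda\|.
\]
Take $\ell=c_0h$, with $c_0$ a small constant. For $h/\lambda$ small we obtain
\begin{equation}\label{lower}
\|w^\ep-w^0\|_{L^\infty L^2}\ge c\lambda^s\|g_\lambda\|_{H^s},
\end{equation}
with constants independent of $a_0$.

Given a small $\ep$, \eqref{blocks} allows us to choose $\lambda$ comparable to $h^{s/\mu}$ with $\|a_{\lambda,\ell}\X\|_{H^s}\le1/2$. Then $h/\lambda$ is small. Take $a_0=a_{\lambda,\ell}$ and $w_0=g_\lambda/(2\|g_\lambda\|_{H^s})$. Since $w^\ep-w^0$ is linear in $w_0$, \eqref{lower} gives the first claim.

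For the second claim, choose $s'\in(s,\mu)$ with $ss'/(2\mu)<\gamma'$. Put $\lambda_j=2^{-j}$, $\ell_j=\lambda_j^{\mu/s'}$ and $\ep_j=(\ell_j/c_0)^2$. Let $a_0=\sum_{j\ge j_0}a_{\lambda_j,\ell_j}$ with $j_0$ large. The rings are disjoint, and $a_0\X\in H^s$ by \eqref{blocks}. By \eqref{lower}, the bounded linear maps
\[
H^s\ni w_0\longmapsto\ep_j^{-\gamma'}(w^{\ep_j}-w^0)\in L^\infty L^2
\]
have norms at least $c\,\ep_j^{ss'/(2\mu)-\gamma'}$, which tends to infinity. The uniform boundedness principle provides the required $w_0$. \qed

\section{Vorticity production for data of finite enstrophy}\label{S:vort}

\subsection{Uniform bound and convergence result}

\begin{theorem}\label{T:vort}
In each of the three geometries the following hold.
\begin{enumerate}
\item[(i)] If the data are symmetric and $\|\uu_0\|_{H^1}+\|\f\|_{L^1H^1}\le K$, then
\begin{equation}\label{L1}
\|\nabla\uu^\ep\|_{L^\infty L^1}\le C(D,T,K).
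\end{equation}
Moreover $\uu^0\in L^\infty W^{1,1}$, and for every continuous vector field $\ph$ on $\overline\Omega$,
\begin{equation}\label{sheet}
\int_\Omega\curl\uu^\ep\cdot\ph\longrightarrow\int_\Omega\curl\uu^0\cdot\ph+\int_\Gamma(\uu^0\times\n)\cdot\ph\,dS\quad\text{in }L^\infty(0,T).
\end{equation}
\item[(ii)] Let $\f=0$. There is a symmetric $\uu_0$, lying in $H^s$ for all $s<1$ and in $W^{1,p}$ for all $1\le p<2$, such that $\|\curl\uu^\ep(t)\|_{L^1}\to\infty$ as $\ep\to0$, for every $t>0$.
\end{enumerate}
In the channel we have, in addition:
\begin{enumerate}
\item[(iii)] Let $\f=0$, $a_0\equiv1$ and $0<t<\min\{T,2\pi\}$. There is $w_0\in W^{1,1}(D)$ such that $\limsup_{\ep\to0}\|\curl\uu^\ep(t)\|_{L^1}=\infty$.
\end{enumerate}
\end{theorem}

The failure in (ii) comes from inviscid vortex stretching, as in the shear flow example of DiPerna and Lions recalled in \cite{BT}. In (iii) the Euler solution is a rigid translate of $\uu_0$, so its vorticity has constant, finite $L^1$ norm. There the failure is caused by the boundary layer.

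\subsection{Estimates for the drift-diffusion equation}
In this subsection $a_0\X$ and $F\X$ are smooth, but the constants depend on them only through $K$. The drift $a=a^\ep$ is then smooth for $t>0$. By Lemma~\ref{L:split} and \eqref{strain}, $a=a^I+a^B$ with
\begin{equation}\label{split}
\big\||\X|\pa_ra^I\big\|+\int_De^{d/h}|\pa_ra^B|\le C,\qquad 0<t\le T .
\end{equation}
Let $S(t,t_0)$ be the solution operator of $\pa_tw+a\pa_\theta w=\ep\Delta w$, $w|_{\pa D}=0$. It is a contraction on $L^2$ and preserves each Fourier mode.

Let $\kappa$ be the largest absolute curvature of $\pa D$. Let $R(t)$ be the semigroup generated by $\ep\Delta$ with the Robin condition $\pa_{\n}v=\kappa v$. It is symmetric and preserves positivity. For $v\ge0$, $t\le T$ and $\delta\ge h$ we claim that
\begin{equation}\label{weights}
\int_Dm\,R(t)v\le C\int_Dm\,v\qquad\text{for }m=1,\quad m=e^{d/h},\quad m=e^{-d/\delta}.
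\end{equation}
Indeed, these weights are comparable to $\Psi=e^{-\Lambda d}$, $e^{-\Lambda d}\cosh(d/h)$ and $e^{-\Lambda d-d/\delta}$, respectively. For a large $\Lambda=\Lambda(D)$, each $\Psi$ satisfies $\pa_{\n}\Psi\ge\kappa\Psi$ on $\pa D$ and $\ep\Delta\Psi\le C\Psi$ in $D$. Hence $R(t)\Psi\le e^{Ct}\Psi$, and \eqref{weights} follows by symmetry.

\begin{lemma}\label{L:basic}
Let $t_0>0$, $g\in C_c^\infty(D)$ and $w(t)=S(t,t_0)g$. For $t_0\le t_1\le t\le T$,
\begin{gather}
(\pa_t-\ep\Delta)[w]^2=-2\ep[\nabla w]^2,\qquad \sup_r[w(t)]\le\sup_r[g],\label{b1}\\
\big\||\X|^{-1}\pa_\theta w(t)\big\|\le C\big\||\X|^{-1}\pa_\theta g\big\|,\label{b2}\\
[\nabla w(t)]\le R(t-t_1)[\nabla w(t_1)]+\int_{t_1}^tR(t-\tau)\big(|\pa_ra|\,[\pa_\theta w]\big)(\tau)\,d\tau .\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
The solution is smooth on $\overline D\times[t_0,T]$. Multiplying its equation by $2w$ and averaging in $\theta$ gives the identity in \eqref{b1}. The maximum principle gives the bound.

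The function $\pa_\theta w$ solves the same problem as $w$. This proves \eqref{b2} except in the full pipe. There, for $k\ne0$, the function $v=\hat w_k/r$ is smooth on $[0,r_1]$ and solves
\[
\pa_tv+ikav=\ep\big(v''+3r^{-1}v'-(k^2-1)r^{-2}v\big).
\]
Since $v(r_1)=0$,
\[
\operatorname{Re}\int_0^{r_1}(v''+3r^{-1}v')\,\bar v\,r\,dr=-\int_0^{r_1}|v'|^2r\,dr-|v(0)|^2\le0 .
\]
Thus $\|v\|$ is nonincreasing. Summing the squares over $k$ gives \eqref{b2}.

Because $\nabla\X$ is antisymmetric,
\[
(\pa_t+a\pa_\theta-\ep\Delta)|\nabla w|^2=-2\ep|\nabla^2w|^2-2\,\pa_ra\,\pa_rw\,\pa_\theta w .
\]
Put $p=[\nabla w]$. Averaging in $\theta$ gives
\[
(\pa_t-\ep\Delta)p^2\le-2\ep[\nabla^2w]^2+2p\,|\pa_ra|[\pa_\theta w].
\]
Also $|\nabla p^2|\le2p[\nabla^2w]$. Consequently $p_\eta=(p^2+\eta^2)^{1/2}$ satisfies
\[
(\pa_t-\ep\Delta)p_\eta\le|\pa_ra|[\pa_\theta w].
\]
As in the Lighthill principle, we obtain a boundary condition by restricting the equation to the wall. There $\Delta w=0$ and the tangential derivatives of $w$ vanish. So $|\pa_r^2w|\le\kappa|\pa_rw|$, and hence $\pa_{\n}p_\eta\le\kappa p_\eta$. The comparison principle and the limit $\eta\to0$ give \eqref{b3}.
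\end{proof}

\begin{proposition}\label{P:main}
For $0\le t_0\le t\le T$ and $g\in H^1(D)$,
\[
\|\nabla S(t,t_0)g\|_{L^1}\le C\|g\|_{H^1}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reductions.} The total variation is lower semicontinuous under $L^2$ convergence. We may therefore assume that $t_0>0$, $g\in C^\infty(\overline D)$ and $\|g\|_{H^1}\le1$. For the same reason it suffices to estimate $w=S(\cdot,t_0)(\chi g)$ uniformly as $\eta\to0$, where $\chi=\chi_*(d/\eta)$. Here $\chi_*$ is smooth, takes values in $[0,1]$, vanishes near $0$ and equals $1$ on $[1,\infty)$. For small $\eta\le h$,
\begin{equation}\label{chi}
\int_De^{d/h}|\nabla\chi|\le C.
\end{equation}
The zero mode $\hat g_0$ is bounded by $C$ near the walls, and for this mode the source in \eqref{b3} vanishes. Its contribution is thus bounded by \eqref{weights} and \eqref{chi}. So we assume $\hat g_0=0$.

For $j\ge0$ let $g^j$ and $w^j$ be the parts of $g$ and $w$ with $2^j\le|k|<2^{j+1}$. Put $p_j=[\nabla w^j]$, so that $[\nabla w]^2=\sum_jp_j^2$. Lemma~\ref{L:modes}(i) and \eqref{b1} give
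\begin{equation}\label{sup}
[g^j]+[w^j]\le C2^{-j/2},\qquad [\pa_\theta w^j]\le C2^{j/2}.
\end{equation}
By \eqref{split}, \eqref{b2} and \eqref{sup}, at all times
\begin{equation}\label{sources}
\int_D|\pa_ra^I|\,[\pa_\theta w]\le C,\qquad \int_De^{d/h}|\pa_ra^B|\,[\pa_\theta w^j]\le C2^{j/2}.
\end{equation}

\emph{Step 2: the interior contribution.} By \eqref{b3}, $p_j(t)\le P_j+Q_j$, where
\begin{align*}
P_j&=R(t-t_0)[\nabla g^j]+\int_{t_0}^tR(t-\tau)\big(|\pa_ra^I|[\pa_\theta w^j]\big)\,d\tau,\\
Q_j&=R(t-t_0)\big(|\nabla\chi|[g^j]\big)+\int_{t_0}^tR(t-\tau)\big(|\pa_ra^B|[\pa_\theta w^j]\big)\,d\tau .
\end{align*}
Since $R$ preserves positivity, Minkowski's inequality bounds $(\sum_jP_j^2)^{1/2}$ by the expression for $P_j$ with $g,w$ in place of $g^j,w^j$. From \eqref{weights} and \eqref{chi}--\eqref{sources} we get
\begin{equation}\label{PQ}
\int_D\Big(\sum_jP_j^2\Big)^{1/2}\le C,\qquad \int_De^{d/h}Q_j\le C\big(2^{-j/2}+(t-t_0)2^{j/2}\big).
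\end{equation}
Now $[\nabla w(t)]\le(\sum_jP_j^2)^{1/2}+\sum_j(p_j(t)-P_j)_+$. It is therefore enough to prove
\begin{equation}\label{claim}
\int_D(p_j(t)-P_j)_+\le C(j+1)2^{-j/6}.
\end{equation}

Set $\tau_j=2^{-2j/3}$. If $t-t_0\le\tau_j$, then \eqref{claim} follows from \eqref{PQ}. Suppose that $t-t_0>\tau_j$, and put $\delta=(j+1)h$. By \eqref{PQ},
\[
\int_{\{d>\delta\}}Q_j\le Ce^{-j}2^{j/2}\le C2^{-j/2}.
\]
It remains to estimate $p_j(t)$ on $\{d\le\delta\}$.

\emph{Step 3: the boundary layer.} Let $m=e^{-d/\delta}$. Then $\int_Dm\le C\delta$ and $\ep|\Delta m|\le Cm$. Multiply the identity \eqref{b1} for $w^j$ by $m$ and integrate over $D\times(t-\tau_j,t)$. There are no terms on $\pa D$, because $[w^j]^2$ vanishes there to second order. By \eqref{sup},
\[
\ep\int_{t-\tau_j}^t\int_Dm\,p_j^2\le C\delta\,2^{-j}.
\]
The drift does not enter this bound. By the Cauchy-Schwarz inequality, there is a time $t_1\in[t-\tau_j,t]$ with
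\[
\int_Dm\,p_j(t_1)\le C\Big(\frac{\delta^2\,2^{-j}}{\ep\,\tau_j}\Big)^{1/2}=C(j+1)2^{-j/6}.
\]
We apply \eqref{b3} to $w^j$ on the short interval $[t_1,t]$. By \eqref{weights} and \eqref{sources},
\[
\int_{\{d\le\delta\}}p_j(t)\le e\int_Dm\,p_j(t)\le C(j+1)2^{-j/6}+C\tau_j(1+2^{j/2})\le C(j+1)2^{-j/6}.
\]
This proves \eqref{claim}.
\end{proof}

\subsection{Proof of Theorem \ref{T:vort}}
\emph{Part (i).} By continuous dependence on the data and lower semicontinuity, it suffices to prove \eqref{L1} for smooth data. Lemma~\ref{L:split} bounds $\nabla(a^\ep\X)$ in $L^\infty L^1$. Proposition~\ref{P:main} and Duhamel's formula
\[
w^\ep(t)=S(t,0)w_0+\int_0^tS(t,\tau)G(\tau)\,d\tau
\]
bound $\nabla w^\ep$.

By \eqref{strain} and \eqref{shear}, $\|\nabla v^A\|_{L^1}\le C(1+\|A\X\|_{H^1})\|v\|_{H^1}$. Hence \eqref{euler} shows that $\uu^0\in L^\infty W^{1,1}$. We conclude as in \cite{K08,K17}. For smooth $\ph$, the no-slip condition and Theorem~\ref{T:rate} give, in $L^\infty(0,T)$,
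\[
\int_\Omega\curl\uu^\ep\cdot\ph=\int_\Omega\uu^\ep\cdot\curl\ph\longrightarrow\int_\Omega\uu^0\cdot\curl\ph .
\]
After an integration by parts, the limit is the right-hand side of \eqref{sheet}. The bound \eqref{L1} extends the convergence to continuous $\ph$.

\emph{Part (ii).} Define $\psi_\lambda$ and $I_\lambda$ as in Section~\ref{S:rate}, now with $r_*=(r_0+r_1)/2$ in all three geometries. With $\lambda_j=2^{-j}$ and $j_0$ large, set
\[
a_0=\sum_{j\ge j_0}\lambda_j^{1/2}\psi_{\lambda_j},\qquad w_0=\sum_{j\ge j_0}\lambda_j^{1/2}\psi_{\lambda_j}\cos(\theta/\lambda_j).
\]
The $j$-th terms are $O(\lambda_j^{1-s})$ in $H^s$ and $O(\lambda_j^{1/p-1/2})$ in $W^{1,p}$. So $\uu_0$ has the stated regularity. We have $\pa_rw^0=(\pa_rw_0-t\,\pa_ra_0\,\pa_\theta w_0)^{ta_0}$ on each ring, and therefore
\[
\|\pa_rw^0(t)\|_{L^1(I_{\lambda_j})}\ge ct-C\lambda_j^{1/2}.
\]
Thus $w^0(t)$ has infinite total variation. Since $w^\ep(t)\to w^0(t)$ in $L^2$ by Theorem~\ref{T:rate}, and $|\curl\uu^\ep|\ge|\nabla w^\ep|$, the claim follows from lower semicontinuity.

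\emph{Part (iii).} Translate so that $r_0=0$, and let $\ep\to0$ along a fixed sequence. For each $\ep$ the map $w_0\mapsto w^\ep(t)$ is bounded from $W^{1,1}\subset L^2$ to $H^1$. If the claim is false, the uniform boundedness principle gives, along the sequence,
\begin{equation}\label{false}
\|\pa_rw^\ep(t)\|_{L^1}\le C\|w_0\|_{W^{1,1}}\quad\text{for all }w_0\in W^{1,1}.
\end{equation}
Given $\varphi\in C^\infty(\T)$, take $w_0=\varphi(\theta)e^{-r/\eta}$, with $\eta$ fixed and so small that $\|w_0\|_{W^{1,1}}\le2\|\varphi\|_{L^1(\T)}$.

Let $Y$ and $Y'$ be independent Brownian motions of variance $2\sigma$ at time $\sigma$, started at $Z>0$ and at $0$. The Feynman-Kac formula reads
\[
w^\ep(\theta+t,hZ,t)=\mathbb E\big[w_0(\theta+X^\ep+hY'_t,\,hY_t);\ 0<hY_\sigma<r_1\text{ for }\sigma\le t\big],
\]
where $X^\ep=\int_0^t(1-a^\ep)(hY_\sigma,t-\sigma)\,d\sigma$. We have $0\le a^\ep\le1$ and $1-a^\ep(hy,\tau)\to\erfc(y/(2\sqrt\tau))$, where $\erfc y=2\pi^{-1/2}\int_y^\infty e^{-x^2}dx$. By dominated convergence,
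\[
w^\ep(\theta+t,hZ,t)\longrightarrow W_Z(\theta):=\int_\T\varphi(\theta+x)\,d\nu_Z(x)\quad\text{in }L^1(\T).
\]
Here $\nu_Z$ is the law of
\[
X=\int_0^t\erfc\Big(\frac{Y_\sigma}{2\sqrt{t-\sigma}}\Big)d\sigma,
\]
restricted to the event that $Y$ stays positive on $[0,t]$.

It follows from \eqref{false} that $\sum_{n\ge1}\|W_{n+1}-W_n\|_{L^1(\T)}\le2C\|\varphi\|_{L^1(\T)}$. Letting $\varphi$ run through an approximate identity, we obtain $\sum_n\|\nu_{n+1}-\nu_n\|_{TV}<\infty$. So $\nu_n$ converges in total variation. As $Z\to\infty$, the survival probability tends to $1$ and $X\to0$ in probability. The limit must therefore be the Dirac mass at $0$. But $0<X<2\pi$ on the survival event, so $\nu_n(\{0\})=0$ for all $n$. This is a contradiction. \qed

\section{The corrected velocity for smooth data}\label{S:smooth}

\subsection{The corrector and the convergence result}
We approximate $\uu^\ep$ by $\uu^0+\Th$. The corrector $\Th=\beta\X+\vartheta\e$ is defined by
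\begin{equation}\label{corr}
\left\{\begin{aligned}
&\pa_t\beta-\ep\LL\beta=0,\qquad \pa_t\vartheta+(a^0+\beta)\pa_\theta\vartheta-\ep\Delta\vartheta=-\beta\,\pa_\theta w^0,\\
&\Th=-\uu^0\ \text{ on }\pa D,\qquad \Th|_{t=0}=0 .
\end{aligned}\right.
\end{equation}
In the channel these are the corrector equations of \cite[Section 4.1]{GKLMN}, without the exponentially small errors due to cut-offs. In the pipes they differ from those of \cite{GKLMN} in keeping the full Laplacian. For the data considered below, comparison with multiples of $e^{Ct-d/h}$ gives $|\Th|\le Ce^{-d/h}$. Thus $\Th$ is concentrated in a layer of width $\sqrt\ep$.

\begin{theorem}\label{T:smooth}
Let $\uu_0\in C^6(\overline D)$ and $\f\in C([0,T];C^6(\overline D))$ be symmetric. In each of the three geometries, $\vv^\ep=\uu^\ep-\uu^0-\Th$ satisfies
\[
\|\vv^\ep\|_{L^\infty L^\infty}\le C\ep,\qquad \|\vv^\ep\|_{L^\infty H^1}+\ep^{1/2}\|\vv^\ep\|_{L^2H^2}\le C\ep^{3/4}.
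\]
For this corrector neither exponent can be increased.
\end{theorem}

In \cite{GKLMN} the second bound has $\ep^{1/4}$ on the right. The bound there for $\vv^\ep$ itself is in $L^\infty L^2$, with rate $\ep$ in the channel and $\ep^{3/4}$ in the annular pipe. Theorem~\ref{T:smooth} shows that curvature causes no loss once it is included in the corrector.

\subsection{Proof of Theorem \ref{T:smooth}}
Write $\vv^\ep=\alpha\X+z\e$ and $W=w^0+\vartheta$. By \eqref{corr}, the pair $(a^0+\beta,W)$ solves \eqref{red} with initial velocity $\uu_0$ and force $\f-\ep\Delta\uu^0$. Hence $\alpha$ and $z$ have zero initial and boundary values, and
\begin{equation}\label{z}
\pa_t\alpha-\ep\LL\alpha=\ep\LL a^0,\qquad \pa_tz+a^\ep\pa_\theta z-\ep\Delta z=q:=\ep\Delta w^0-\alpha\,\pa_\theta W .
\end{equation}
The last assertion of Lemma~\ref{L:split}, applied to $a^\ep$ and to $\alpha/\ep$, gives
\begin{equation}\label{alpha}
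|a^\ep|+\|\pa_ra^\ep\|_{L^1}\le C,\qquad |\alpha|+\|\pa_r\alpha\|_{L^1}\le C\ep .
\end{equation}
The maximum principle bounds $\pa_\theta W$ and $\pa_\theta^2W$. The pair $(a^0+\beta,\pa_\theta W)$ also solves \eqref{red}, with data bounded in $H^1\times L^1H^1$. So Theorem~\ref{T:vort} gives $\|\nabla\pa_\theta W\|_{L^\infty L^1}\le C$. Therefore
\[
\|q\|_{L^\infty L^\infty}+\|\pa_\theta q\|_{L^\infty L^\infty}+\|\nabla q\|_{L^\infty L^1}\le C\ep .
\]
By the maximum principle again, $|z|+|\pa_\theta z|\le C\ep$. This proves the first estimate.

Now $z$ solves a heat equation with source $q-a^\ep\pa_\theta z=O(\ep)$. Duhamel's formula and \eqref{grad} give $|\nabla z|\le C\ep^{1/2}$ on $\overline D$. By maximal regularity we may multiply the equation for $z$ by $-\Delta z$. This gives
\[
\frac12\frac d{dt}\|\nabla z\|^2+\ep\|\Delta z\|^2=-\int_D\pa_ra^\ep\,\pa_\theta z\,\pa_rz+\int_D\nabla q\cdot\nabla z-\int_{\pa D}q\,\pa_{\n}z\le C\ep^{3/2},
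\]
where we estimated $\pa_ra^\ep$ and $\nabla q$ in $L^1$ and all other factors in $L^\infty$. Integration in time and elliptic regularity give the second estimate for $z$. The same argument applies to each Cartesian component of $\alpha\X$, with no drift and with source $\ep\Delta(a^0\X)$.

For optimality take $\f=0$, $a_0=0$, and $w_0=w_0(r)$ with $\Delta w_0=1$. Then $z(T)=\ep\int_0^Te^{\ep\tau\Delta}1\,d\tau$, where $e^{\tau\Delta}$ is the Dirichlet heat semigroup. Since $1-e^{\ep\tau\Delta}1\le e^{C\tau-d/h}$, we have $z(T)\ge\ep T/2$ where $d\ge Ch$. As $z$ vanishes on the walls, the Cauchy-Schwarz inequality gives $\|\pa_rz(T)\|\ge c\,\ep h^{-1/2}=c\,\ep^{3/4}$ for small $\ep$. \qed

\appendix

\section{Heat equations with small diffusivity}

We use the classical gradient estimate for the Dirichlet heat semigroup on $D$ (see \cite[Chapter 3]{Lun}):
\begin{equation}\label{grad}
\|\nabla e^{\tau\Delta}v\|_{L^\infty}\le C\tau^{-1/2}\|v\|_{L^\infty},\qquad 0<\tau\le T .
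\end{equation}
The next two lemmas are variants of known estimates for the linear problem; compare \cite{LMNT} and \cite[Appendix A]{GKLMN}.

\begin{lemma}\label{L:layer}
Let $\pa_t\beta=\ep\LL\beta$ and $\beta(0)=0$, with $\beta=g_i\in W^{1,1}(0,T)$ on each wall $r=r_i$. Put $M=\sum_i(|g_i(0)|+\|g_i'\|_{L^1(0,T)})$. Then, for $0<t\le T$,
\[
|\beta|\le CMe^{-2d/h},\qquad \int_{r_0}^{r_1}e^{d/h}|\pa_r\beta|\,dr\le CM .
\]
\end{lemma}

\begin{proof}
Let $\Phi_i$ be the solution with value $1$ on the wall $r_i$ and value $0$ on the other wall, if there is one. Since
\[
\beta(t)=\sum_i\Big(g_i(0)\Phi_i(t)+\int_0^tg_i'(\tau)\Phi_i(t-\tau)\,d\tau\Big),
\]
it suffices to treat $\Phi_i$. The function $e^{Ct-2d/h}$ is a supersolution, so $0\le\Phi_i\le e^{Ct-2d/h}$.

By comparison, $\Phi_i$ is nondecreasing in time. Thus $\LL\Phi_i\ge0$, which means that $|\X|^3\pa_r\Phi_i$ is nondecreasing in $r$. This quantity is nonnegative at $r_0$ when $i=1$, and nonpositive at $r_1$ when $i=0$. Hence $\Phi_i$ is monotone in $r$. An integration by parts now gives
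\[
\int_{r_0}^{r_1}e^{d/h}|\pa_r\Phi_i|\,dr\le C+\frac Ch\int_{r_0}^{r_1}e^{-d/h}\,dr\le C.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:split}
The solution of the first equation in \eqref{red} splits as $a^\ep=a^I+a^B$, where, for $0<t\le T$,
\[
\|a^I\X\|_{H^1}+\|a^B\|_{L^\infty}+\int_{r_0}^{r_1}e^{d/h}|\pa_ra^B|\,dr\le C\big(\|a_0\X\|_{H^1}+\|F\X\|_{L^1H^1}\big).
\]
Moreover,
\[
\|a^\ep\|_{L^\infty}+\int_{r_0}^{r_1}|\pa_ra^\ep|\,dr\le C\big(\|a_0\X\|_{C^3}+\|F\X\|_{L^1C^3}\big).
\]
\end{lemma}

\begin{proof}
Let $a^B$ be the solution in Lemma~\ref{L:layer} with $g_i=-a^0(r_i,\cdot)$. Its bounds follow from that lemma and the trace theorem. For a function $v(r)$, let $\mathcal Hv$ be the smooth solution of $\LL\mathcal Hv=0$ with the same values on the walls. In the full pipe it is a constant.

The function $a^I-\mathcal Ha^0$ solves the homogeneous Dirichlet problem with initial value $a_0-\mathcal Ha_0$ and force $F-\mathcal HF$. After multiplication by $\X$, these lie in $H^1_0$ and $L^1H^1_0$. The heat semigroup is a contraction on $H_0^1$, which gives the bound on $a^I$.

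For $C^3$ data, $\LL a_0$ and $\LL F$ are bounded by the corresponding $C^3$ norms. The modified data lie in the domain of the Dirichlet realization of $\LL$, on which $\LL$ commutes with the semigroup. The maximum principle therefore bounds both $a^I$ and $\LL a^I$. Integration in $r$ then bounds $\pa_ra^I$, and the last assertion follows.
\end{proof}

\section{Auxiliary inequalities}

\begin{lemma}\label{L:moll}
There are linear smoothing operators $J_N$, $N\ge1$, acting on scalar functions and on fields of the form $a(r)\X$, and preserving that form. For $0<s\le1$ and $0\le\sigma\le2$ they satisfy
\[
\|v-J_Nv\|\le CN^{-s}\|v\|_{H^s},\qquad \|J_Nv\|_{H^\sigma}\le CN^{(\sigma-s)_+}\|v\|_{H^s}.
\]
For scalar $v$ they also satisfy $|J_Nv|_*\le CN^{\mu-s}\|v\|_{H^s}$.
\end{lemma}

\begin{proof}
Reflect $v$, or the coefficient $a$, evenly in $r$ across each wall, and cut off outside $D$ by a function of $r$. This extension is bounded on $H^s$ for $0\le s\le1$. Convolve with a radial mollifier at scale $1/N$. This preserves the form $a(r)\X$, and the first two estimates are standard.

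In the full pipe, the Cauchy-Schwarz inequality in Fourier variables gives
\[
|J_Nv|_*\le\|\nabla J_Nv\|_{L^\infty}\le CN^{2-s}\|v\|_{H^s}.
\]
In the other two cases, apply $\sup_r[g]^2\le C\|g\|\|g\|_{H^1}$ to $g=\pa_\theta J_Nv$.
\end{proof}

\begin{lemma}\label{L:modes}
Let $v\in C^\infty(\overline D)$.
\begin{enumerate}
\item[(i)] $\sum_{k\ne0}|k|\sup_r|\hat v_k|^2\le C\|\nabla v\|^2$.
\item[(ii)] If $M\ge0$ and $\delta_k=h\log(e+M|k|)$, then
\[
\sum_k\big\|e^{-(d-\delta_k)_+/h}\,\hat v_k\big\|^2\le Ch\log(e+M)\,\|v\|_{H^{3/4}}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the channel and the annulus, use $\sup|\hat v_k|^2\le C\|\hat v_k\|(\|\hat v_k\|+\|\hat v_k'\|)$. In the disk, $\hat v_k(0)=0$ for $k\neq0$, so
\[
|k|\sup_r|\hat v_k|^2\le2|k|\int_0^{r_1}|\hat v_k||\hat v_k'|\,dr\le\int_0^{r_1}\big(|\hat v_k'|^2+k^2r^{-2}|\hat v_k|^2\big)r\,dr .
\]
In each case, sum over $k$.

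(ii) Write $\langle k\rangle=1+|k|$. Then $h\le\delta_k\le Ch\log(e+M)\langle k\rangle^{1/2}$. By a partition of unity in $r$, we may assume that $v$ is supported either in a fixed collar of the walls or in $\{d\ge c\}$.

In the first case, the one-dimensional Sobolev inequality, rescaled by $\langle k\rangle$, gives
\[
\sum_k\langle k\rangle^{1/2}\sup_r|\hat v_k|^2\le C\sum_k\big(\|\hat v_k\|_{H^{3/4}(r_0,r_1)}^2+\langle k\rangle^{3/2}\|\hat v_k\|^2\big)\le C\|v\|_{H^{3/4}}^2 .
\]
Since $\int_De^{-2(d-\delta_k)_+/h}\le C\delta_k$, the estimate follows.

In the second case, $e^{-2(d-\delta_k)_+/h}\le C\delta_k$ on the support of $v$, as one sees by treating $\delta_k\ge c/2$ and $\delta_k<c/2$ separately. We conclude with $\sum_k\langle k\rangle^{3/2}\|\hat v_k\|^2\le C\|v\|_{H^{3/4}}^2$, which follows by interpolation between $L^2$ and $H^1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLNNT} C. Bardos, M. C. Lopes Filho, D. Niu, H. J. Nussenzveig Lopes and E. S. Titi, \emph{Stability of two-dimensional viscous incompressible flows under three-dimensional perturbations and inviscid symmetry breaking}, SIAM J. Math. Anal. 45 (2013), 1871--1885.

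\bibitem{BT} C. Bardos and E. S. Titi, \emph{Loss of smoothness and energy conserving rough weak solutions for the 3d Euler equations}, Discrete Contin. Dyn. Syst. Ser. S 3 (2010), 185--197.

\bibitem{BTW} C. Bardos, E. S. Titi and E. Wiedemann, \emph{The vanishing viscosity as a selection principle for the Euler equations: the case of 3D shear flow}, C. R. Math. Acad. Sci. Paris 350 (2012), 757--760.

\bibitem{DM} R. J. DiPerna and A. J. Majda, \emph{Oscillations and concentrations in weak solutions of the incompressible fluid equations}, Comm. Math. Phys. 108 (1987), 667--689.

\bibitem{GMM} V. Galbiati, A. Mazzucato and R. Montalto, \emph{The vanishing viscosity limit and boundary layers for symmetric fluid flows with anisotropic viscosity}, arXiv:2606.17629 (2026).

\bibitem{GKLMN} G.-M. Gie, J. P. Kelliher, M. C. Lopes Filho, A. L. Mazzucato and H. J. Nussenzveig Lopes, \emph{The vanishing viscosity limit for some symmetric flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 1237--1280; arXiv:1706.06039.

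\bibitem{HMNW} D. Han, A. L. Mazzucato, D. Niu and X. Wang, \emph{Boundary layer for a class of nonlinear pipe flow}, J. Differential Equations 252 (2012), 6387--6413.

\bibitem{Kato} T. Kato, \emph{Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with boundary}, in Seminar on Nonlinear Partial Differential Equations, Springer, 1984, 85--98.

\bibitem{K08} J. P. Kelliher, \emph{Vanishing viscosity and the accumulation of vorticity on the boundary}, Commun. Math. Sci. 6 (2008), 869--880.

\bibitem{K17} J. P. Kelliher, \emph{Observations on the vanishing viscosity limit}, Trans. Amer. Math. Soc. 369 (2017), 2003--2027.

\bibitem{LMNT} M. C. Lopes Filho, A. L. Mazzucato, H. J. Nussenzveig Lopes and M. Taylor, \emph{Vanishing viscosity limits and boundary layers for circularly symmetric 2D flows}, Bull. Braz. Math. Soc. 39 (2008), 471--513.

\bibitem{Lun} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

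\bibitem{MM} Y. Maekawa and A. Mazzucato, \emph{The inviscid limit and boundary layers for Navier-Stokes flows}, in Handbook of Mathematical Analysis in Mechanics of Viscous Fluids, Springer, 2018, 781--828.

\bibitem{MNW} A. Mazzucato, D. Niu and X. Wang, \emph{Boundary layer associated with a class of 3D nonlinear plane parallel channel flows}, Indiana Univ. Math. J. 60 (2011), 1113--1136.

\bibitem{MT08} A. Mazzucato and M. Taylor, \emph{Vanishing viscosity plane parallel channel flow and related singular perturbation problems}, Anal. PDE 1 (2008), 35--93.

\bibitem{MT11} A. Mazzucato and M. Taylor, \emph{Vanishing viscosity limits for a class of circular pipe flows}, Comm. Partial Differential Equations 36 (2011), 328--361.

\end{thebibliography}

\end{document}
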